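\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ab}{\overline{\mathbb{A}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
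\newcommand{\Cl}[1]{\overline{\{#1\}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}
\title{Residues, higher adeles, and the trace map\\ of a proper morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express Grothendieck's trace map of any proper morphism of Noetherian schemes as a sum of explicit residues along flags, and prove the accompanying reciprocity laws. Morrow, who treated arithmetic surfaces, expected such sums to form a morphism of adelic complexes in general. We determine exactly when such a morphism exists: it does over a base of dimension at most one, but not for the projective line over any base of larger dimension. It always exists after passing to a natural quotient of the adelic complex of the base.
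\end{abstract}

\section{Introduction}
On a smooth projective curve, the trace map of Serre duality sends the class of an adele to the sum of its residues. A.~Parshin \cite{Pa} found the corresponding formula for algebraic surfaces, and A.~Beilinson \cite{Be} introduced the adeles needed in any dimension. For varieties over a perfect field the theory was developed by V.~Lomadze \cite{Lo}, A.~Yekutieli \cite{Y92,Y98,Y03} and R.~H\"ubl with Yekutieli \cite{HY}. Relative versions of the formula are due to D.~Osipov \cite{Os}, for a surface fibred over a curve, and to M.~Morrow \cite{M10,M12}, for an arithmetic surface over its Dedekind base. The later arithmetic residue theory of \cite{Liu,SW,CD} again concerns surfaces. In this paper we treat every proper morphism $f:X\to Y$ of Noetherian schemes. It need not be flat, the schemes may be singular or non-reduced, and $Y$ need not have a dualizing complex.

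The last remark of \cite[\S4]{M12} predicts the shape of such a theory, for $f$ of fibre dimension $d$ and probably Cohen--Macaulay. Each flag $\xi$ on $X$ should carry a residue map with values in the local factor of its image $f(\xi)$. These maps should be transitive, and should be the trace when $f$ is finite. Their sums should form a morphism of degree $-d$ between the adelic complexes of $X$ and $Y$, inducing Grothendieck's trace. We show that the local part of this prediction holds over saturated flags, that the global part is false in general, and that it becomes true after one correction.

Suppose that the fibres of $f$ have dimension at most $d$, let $\G$ be a coherent sheaf on $Y$, and put $\omega=H^{-d}(f^!\G)$. For $\G=\OO_Y$ this is the relative dualizing sheaf. Section \ref{s:adeles} computes the cohomology of the adeles of $X$ lying over a given set of flags of $Y$. Section \ref{s:residues} attaches a residue map
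\[\Res_\xi:\omega_\xi\to\G_\eta\]
to each flag $\xi$ of length $n+d$ over a saturated flag $\eta$ of length $n$. As in Morrow's definition, one chooses parameters $t_1,\dots,t_d$, applies a finite trace, and takes a signed coefficient of $t_1^{-1}\cdots t_d^{-1}$. The result is independent of the parameters and is transitive. Section \ref{s:reciprocity} proves the reciprocity laws for these maps.

Section \ref{s:trace} contains the trace formula. If an adelic cocycle $a$ represents $\alpha\in H^d(X,\omega)$, then for every $y\in Y$ we have
\[\tr(\alpha)=\sum_{\xi\subseteq X_y}\Res_\xi(a_\xi)\quad\text{in }\widehat\G_y.\]
More strongly, sums of residues define a morphism of complexes
\[\Res:f_*\A_X(\omega)[d]\longrightarrow\Ab_Y(\G)\]
which induces the trace (theorem \ref{t:complex}). Here $\Ab_Y(\G)$ is a quotient of the adelic complex $\A_Y(\G)$ in which the non-saturated flags have been killed. The two complexes coincide if $\dim Y\le1$, so the trace theorem of \cite{M12} extends as it stands to proper schemes of any dimension over any one-dimensional base. If $Y$ is excellent of finite dimension then $\Ab_Y(\G)$ is still a flasque resolution of $\G$. This is the only statement for which we impose a condition on $Y$.

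Section \ref{s:obstruction} shows that the quotient cannot be avoided. Call a morphism $f_*\A_X(\omega)[d]\to\A_Y(\G)$ \emph{fibred} if its component at each flag $\eta$ involves only the flags over $\eta$. Any sum of local residue maps is fibred, however those maps are chosen. Theorem \ref{t:obstruction} states:
\begin{quote}\itshape
A fibred $\OO_Y$-linear morphism of complexes inducing the trace exists if and only if $d=0$, or $\dim\Cl y\le1$ for every associated point $y$ of $\G$ with $\dim X_y=d$.
\end{quote}
Thus Morrow's prediction fails for $\PP^1_Y\to Y$ whenever $\dim Y\ge2$, even for smooth varieties over a field.

Over general bases the trace has previously been described through local cohomology and Cousin complexes \cite{Ha,HS,Sa}, and our formula in a single fibre is an adelic relative of those residue theorems. The closest precedent for $\Ab_Y$ is Yekutieli's theorem \cite{Y03} that the adeles of a variety act on its residue complex, through saturated flags only and compatibly with proper traces. We do not consider archimedean places.

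\subsection{Notation}
Schemes are Noetherian, coefficient sheaves are quasi-coherent, and complexes are bounded below. We write $x>x'$ if $x'\ne x$ is a specialization of $x$, and $w(x,x')$ for the dimension of the local ring of $\Cl x$ at $x'$. The ideal sheaf of $\Cl x$ is $\p_x$. For an $\OO_{X,x}$-module $M$, its direct image along $\Spec\OO_{X,x}\to X$ is $[M]$.

We use the pseudofunctor $g^!$ for separated morphisms of finite type \cite[Ch.~4]{Li}. It is restriction for an open immersion. For proper $g$ it is right adjoint to $Rg_*$, and the counit $\tr$ is transitive and commutes with restriction to open subsets of the target. For finite $g$ one has $g_*H^0(g^!\G)=\mathcal{H}om(g_*\OO,\G)$, and $\tr$ is evaluation at $1$. For $h:\PP^1_Y\to Y$ one has $h^!\G=\G\otimes\Omega^1[1]$. We fix the sign of this identification as follows: if $D$ is the section $t=0$, then the connecting homomorphism and the trace
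\[h_*(\G\otimes\Omega^1(D)|_D)\xrightarrow{\ \delta\ }R^1h_*(\G\otimes\Omega^1)\xrightarrow{\ \tr\ }\G\]
together send $\gamma\,dt/t$ to $\gamma$.

From section \ref{s:residues} on, $f$, $d$, $\G$ and $\omega$ are as above. Since $R^qf_*=0$ for $q>d$, the complex $f^!\G$ has no cohomology below degree $-d$. The trace therefore restricts to a morphism $Rf_*\omega[d]\to\G$, which is equivalent to a map $\tr:R^df_*\omega\to\G$.

\section{Higher adeles and direct images}\label{s:adeles}
The adelic input to the paper is a version of the theorem on formal functions, theorem \ref{t:leray}. We first recall the definitions; see \cite{Hu} and \cite[\S3]{Y92} for proofs.

\subsection{Adelic spaces}
A \emph{flag} of length $m$ on $X$ is a chain $\xi=(x_0,\dots,x_m)$ with $x_0>\dots>x_m$. It is \emph{saturated} if $w(x_i,x_{i+1})=1$ for all $i$. To a set $T$ of flags of length $m$ is attached an exact functor $\A(T,-)$ which commutes with filtered colimits. On a coherent sheaf it is given by
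\begin{equation}\label{e:def}
\A(T,\F)=\prod_{x\in X}\varprojlim_s\A\big(T_x,[\F_x/\m_x^s\F_x]\big),\qquad T_x=\{\xi':(x,\xi')\in T\},
\end{equation}
for $m>0$, and by $\prod_{x\in T}\widehat\F_x$ for $m=0$. It is additive in $T$ for finite disjoint unions, and may be computed on any open set containing the flags. It vanishes if $\F$ has zero stalk at the first point of every flag in $T$.

Write $\F_\xi=\A(\{\xi\},\F)$. Then $\A(T,\F)\subseteq\prod_{\xi\in T}\F_\xi$ and $\F_\xi=\F_{x_m}\otimes\OO_\xi$. The ring $\OO_\xi$ is obtained by localizing and completing at $x_m,\dots,x_0$ in turn. It is Noetherian, and faithfully flat over $\OO_{X,x_0}$. There are natural maps $\F_{\xi'}\to\F_\xi$ for $\xi'\subseteq\xi$, which we omit from the notation, and $(\partial a)_\xi=\sum_i(-1)^ia_{\xi\setminus x_i}$ is a differential on adeles. Taking all flags in a variable open set gives a flasque resolution $\F\to\A_X(\F)$.

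A set $\Sigma$ of flags is \emph{convex} if it contains every flag lying, for inclusion, between two of its members. The adeles on $\Sigma$ then form a subquotient complex $\A(\Sigma,\F)$, graded by length. If $\F$ is a complex, we take the total complex with differential $d_\F+(-1)^q\partial$ on the adeles of $\F^q$. With this convention $\A(\Sigma,-)$ commutes with shifts without any sign.

\begin{lemma}\label{l:cone}
Let $M$ be an $\m_x$-power torsion $\OO_{X,x}$-module, let $S$ be a convex set of flags in $\Cl x\setminus\{x\}$, and put $xS=\{(x,\xi):\xi\in S\}$. Then the natural maps $\A^m(S,[M])\to\A^{m+1}(xS,[M])$ are bijective, and $\A(S\cup xS,[M])$ is acyclic.
\end{lemma}
\begin{proof}
We may assume that $M$ has finite length. Then $[M]$ is the union of its coherent subsheaves with stalk $M$ at $x$, and the first claim follows by applying (\ref{e:def}) to these. The complex $\A(S\cup xS,[M])$ is a shifted cone of this bijection.
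\end{proof}

\subsection{Direct images}
Let $f:X\to Y$ be proper. The image $f(\xi)$ of a flag, with repetitions deleted, is a flag, and we say that $\xi$ lies \emph{over} it. If $\Sigma$ is a convex set of flags on $Y$, then the set $f^{-1}\Sigma$ of flags over its members is convex.

Induction on (\ref{e:def}) gives the usual pull-back of adeles $f^*:\A(\Sigma,f_*\F)\to\A(f^{-1}\Sigma,\F)$. Its component $(f^*a)_\xi$ is the image of $a_{f(\xi)}$ if $f$ is injective on $\xi$, and is zero otherwise. It is a morphism of complexes, because two consecutive points with the same image contribute cancelling faces. Applying it to an injective resolution $\F\to\J$ gives a natural transformation of triangulated functors
\[\theta_\Sigma:\A(\Sigma,Rf_*\F)\longrightarrow\A(f^{-1}\Sigma,\F).\]
It is compatible with composition of morphisms, and with the short exact sequences arising from subsets of $\Sigma$. If $\Sigma=\{\eta\}$, then it is $\OO_\eta$-linear via the pull-back maps $\OO_\eta\to\OO_\xi$. If $\Sigma$ consists of all flags, then it is the usual identification of $R\Gamma(Y,Rf_*\F)$ with $R\Gamma(X,\F)$.

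\begin{theorem}\label{t:leray}
The map $\theta_\Sigma$ is an isomorphism in the derived category.
\end{theorem}
\begin{proof}
We may assume that $\F$ is a sheaf. Filter both sides by the length of the flag on $Y$; this filtration is finite in each degree. It remains to show, for a set $T$ of flags of length $n$, that
\[\theta_T:\A(T,R^qf_*\F)\longrightarrow H^{n+q}\big(\A(f^{-1}T,\F)\big)\]
is bijective. We use induction on $n$. Both sides commute with filtered colimits, so let $\F$ be coherent. By (\ref{e:def}) both sides are then products over the first point of the flag on $Y$, so we may suppose that all flags in $T$ begin with the same point $y$.

Put $\F_s=\F/\p_y^s\F$. By (\ref{e:def}), $\A(f^{-1}T,\F)$ is the limit of the surjective tower $\A(f^{-1}T,\F_s)$. The theorem on formal functions \cite[III.4.1.7]{EGA} says that the towers $R^qf_*\F/\p_y^sR^qf_*\F$ and $R^qf_*\F_s$ are pro-isomorphic. If the claim holds for every $\F_s$, then the cohomology towers of $\A(f^{-1}T,\F_s)$ are therefore Mittag-Leffler, and the claim for $\F$ follows on passing to the limit.

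So let $\F$ be supported over $\Cl y$. A torsion-free sheaf of rank one on $\Cl x$ embeds in $[k(x)]$, and the quotient is a union of coherent sheaves with smaller support. By d\'evissage and Noetherian induction it is thus enough to treat the flasque sheaf $\F=[k(x)]$, with $f(x)\in\Cl y$. If $f(x)\ne y$ then both sides vanish.

Suppose that $f(x)=y$. Only flags in $\Cl x$ contribute. Let $S$ be the set of such flags in $f^{-1}T$ which do not contain $x$. The subcomplex on $S\cup xS$ is acyclic by lemma \ref{l:cone}. If $n=0$, the only remaining flag is $(x)$, and both sides are $k(x)$ in degree zero. If $n>0$, the remaining flags are the $(x,\xi')$ with $\xi'\in f^{-1}T_y$. Lemma \ref{l:cone}, applied on $X$ and on $Y$, then identifies $\theta_T$ with a shift of $\theta_{T_y}$, which is an isomorphism by induction.
\end{proof}

For a sheaf $\F$ and a cocycle $a\in\A^{n+q}(f^{-1}T,\F)$, we write $\cl a\in\A(T,R^qf_*\F)$ for the element corresponding to its class. This is natural in $\F$, and commutes with connecting homomorphisms and with restriction to subsets of $T$. Suppose that $\eta$ has length $n$, that $\eta'$ is obtained by omitting one of its points, and that $b\in\A^{n-1+q}(f^{-1}\eta',\F)$ is a cocycle. Comparing the connecting homomorphisms for $\Sigma=\{\eta',\eta\}$ gives
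\begin{equation}\label{e:face}
\big\langle(\partial b)|_{f^{-1}\eta}\big\rangle=(-1)^q(\partial\cl b)_\eta.
\end{equation}

\section{Relative residue maps in arbitrary dimension}\label{s:residues}
For $x\in X$ let $e(x)\le d$ be the transcendence degree of $k(x)$ over $k(f(x))$. The dimension inequality \cite[IV.5.6.5]{EGA} states that, for $x>x'$,
\begin{equation}\label{e:dim}
w(x,x')\le w(f(x),f(x'))+e(x)-e(x').
\end{equation}
Let $\eta=(y_0,\dots,y_n)$ be a saturated flag on $Y$, and let $\xi=(x_0,\dots,x_m)$ lie over it. By (\ref{e:dim}), $e$ falls at each step of $\xi$ inside a fibre, and does not rise at the other $n$ steps. Hence $m\le n+e(x_0)-e(x_m)\le n+d$.

We call $\xi$ \emph{admissible} if $m=n+d$. In this case $e$ falls from $d$ to $0$, by one at each of the $d$ \emph{fibre steps}, and $\xi$ is saturated. The \emph{type} of $\xi$ is $(k_1,\dots,k_d)$, where the $i$-th fibre step lies over $y_{k_i}$.

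\subsection{Standard flags}
Start with $\PP^1_Y$. Let $\bar y$ and $0_y$ be the generic point and the origin of the fibre over $y$. The \emph{standard flag} of type $k$ over $\eta$ is
\[\zeta=(\bar y_0,\dots,\bar y_k,0_{y_k},\dots,0_{y_n}).\]
The part in the zero section has ring $\OO_{(y_k,\dots,y_n)}[[t]]$. Modulo a power of $\p_{y_i}$, each further localization is that of a one-dimensional local ring at its minimal prime. It is achieved by inverting $t$ if $i=k$, and by inverting the functions on $Y$ which do not vanish at $y_i$ if $i<k$. So $\OO_\zeta$ is obtained from $\OO_{(y_k,\dots,y_n)}((t))$ by completing at $y_k$, and then localizing and completing at $y_{k-1},\dots,y_0$. The same operations turn $\OO_{(y_k,\dots,y_n)}$ into $\OO_\eta$. Taking the coefficient of $t^{-1}$ therefore extends to an $\OO_\eta$-linear map $\OO_\zeta\to\OO_\eta$, and we set $\res_\zeta(c\,dt)=(-1)^k\coeff_{t^{-1}}c$.

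Now let $h:P=(\PP^1_Y)^d\to Y$. View it as a tower of projective lines by forgetting $t_1,t_2,\dots$ in turn. This identifies $h^!\G$ with $\omega_P[d]$, where $\omega_P=\G\otimes\Omega^d_{P/Y}$. The standard flag $\zeta$ of type $(k_1,\dots,k_d)$ is the admissible flag of that type whose points are generic points of subspaces $t_1=\dots=t_i=0$ of the fibres. It arises by iterating the preceding construction, and composing the resulting maps gives
\[\res_\zeta:\omega_{P,\zeta}\to\G_\eta,\qquad c\,dt_1\cdots dt_d\mapsto(-1)^{k_1+\dots+k_d}\coeff_{t_1^{-1}\cdots t_d^{-1}}c.\]
If all the $k_i$ are zero, then
\begin{equation}\label{e:laurent}
\OO_\zeta/\p_{y_0}\OO_\zeta=(\OO_\eta/\p_{y_0}\OO_\eta)((t_d))\cdots((t_1)).
\end{equation}

\subsection{Admissible flags}
The following lemma is \cite[Prop.~2.1]{Y98} in the case of varieties.

\begin{lemma}\label{l:finite}
Let $g:Z\to P$ be any proper morphism, $\zeta=(z_0,\dots,z_m)$ a saturated flag on $P$, and $x_0$ an isolated point of $g^{-1}(z_0)$. Then the set $\Xi$ of flags over $\zeta$ which begin with $x_0$ is finite, its members have length $m$, and
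\[\widehat\OO_{Z,x_0}\otimes_{\widehat\OO_{P,z_0}}\OO_\zeta\cong\prod_{\xi\in\Xi}\OO_\xi.\]
\end{lemma}
\begin{proof}
If $x$ is closed in the fibre over $z_i$, then by (\ref{e:dim}) the closed subset $\Cl x\cap g^{-1}(z_{i+1})$ of the next fibre consists of closed points, and so is finite. This proves the first two claims. Theorem \ref{t:leray} for the sheaf $\OO_Z/\p_{x_0}^s$ gives the isomorphism modulo $\m_{x_0}^s$. Both sides are $\m_{x_0}$-adically complete, since $\widehat\OO_{Z,x_0}$ is finite over $\widehat\OO_{P,z_0}$.
\end{proof}

Let $\xi$ be an admissible flag on $X$ over $\eta$. \emph{Parameters} for $\xi$ are functions $t_1,\dots,t_d$ on an open set $U\supseteq\xi$ such that $t_i$ vanishes at the lower point of the $i$-th fibre step, but not at the upper point. They always exist, and they define a $Y$-morphism $g:U\to P$.

The map $g$ is injective on $\xi$, so $g(\xi)$ is admissible of the same type. If $x_j$ is preceded by $i$ fibre steps, then $e(g(x_j))=d-i$ and $t_1,\dots,t_i$ vanish at $x_j$. Hence $g(\xi)$ is the standard flag $\zeta=(z_0,\dots,z_m)$. Also $x_0$ is isolated in its fibre under $g$, because it is a generic point of $X_{y_0}$ and $e(x_0)=e(z_0)$.

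We have $\omega|_U=H^0(g^!\omega_P)$. By Zariski's main theorem a neighbourhood of $x_0$ is open in a finite $P$-scheme, so
\begin{equation}\label{e:hom}
\widehat\omega_{x_0}=\Hom_{\widehat\OO_{P,z_0}}(\widehat\OO_{X,x_0},\widehat\omega_{P,z_0}).
\end{equation}
Extend $g$ to a proper morphism $Z\to P$, where $Z\subseteq X\times_YP$ is the closure of its graph. By lemma \ref{l:finite}, $\omega_\xi$ is a direct summand of $\widehat\omega_{x_0}\otimes_{\widehat\OO_{P,z_0}}\OO_\zeta$. Evaluation at $1$ in (\ref{e:hom}), extended $\OO_\zeta$-linearly, therefore gives a map $\Tr_{\xi/\zeta}:\omega_\xi\to\omega_{P,\zeta}$.

\begin{definition}
The \emph{residue map} of $\xi$ is $\Res_\xi=\res_\zeta\circ\Tr_{\xi/\zeta}:\omega_\xi\to\G_\eta$.
\end{definition}

\begin{remark}
If $g$ is \'etale at $x_0$, then $\omega_\xi=\G\otimes\OO_\xi\,dt_1\cdots dt_d$ and $\Tr_{\xi/\zeta}$ is the usual trace of differential forms \cite{Ha,Co}. Let $X$ be an arithmetic surface as in \cite{M12}, and let $\eta$ consist of the generic point and a closed point $s$ of the base, with local field $K_s$. Then $\OO_\zeta$ is $K_s((t))$ in type $0$ and $K_s\{\!\{t\}\!\}$ in type $1$, and $\res_\zeta$ is Morrow's residue, including its sign. By the functoriality of his residues \cite[\S2.1]{M12}, $\Res_\xi$ is his map $\Res_{x,y}$.
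\end{remark}

\subsection{Comparison with the trace}
An element $b\in\omega_\xi$ is an adele supported on one flag. It is a cocycle of $\A(f^{-1}\eta,\omega)$, since it lies in the top degree.

\begin{theorem}\label{t:local}
For every admissible flag $\xi$ and every $b\in\omega_\xi$ we have $\Res_\xi(b)=\tr\cl b$. The map $\Res_\xi$ does not depend on the parameters, is $\OO_\eta$-linear, and depends only on a neighbourhood of $\xi$. If $f=f_2f_1$ with $f_i$ proper of fibre dimension at most $d_i$, where $d=d_1+d_2$, and if $\xi$ and $f_1(\xi)$ are admissible for $f_1$ and $f_2$ respectively, then
\[\Res^f_\xi=\Res^{f_2}_{f_1(\xi)}\circ\Res^{f_1}_\xi.\]
\end{theorem}
\begin{proof}
The closure of a graph may have large fibres, so we first extend $b\mapsto\tr\cl b$ to an arbitrary proper morphism $g:Z\to P$ and a complex $\E$ on $P$. Call a flag $\xi$ on $Z$ \emph{maximal} if no larger flag has the same image $\zeta$. Let the lengths of $\xi$ and $\zeta$ be $l+r$ and $l$. Then $\A(\{\xi\},g^!\E)$ is a subcomplex of $\A(g^{-1}\zeta,g^!\E)$. Applying $\theta^{-1}$ and the trace, and taking cohomology in degree $l$, gives an $\OO_\zeta$-linear map
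\[\rho^g_\xi:H^{-r}(g^!\E)_\xi\longrightarrow H^0(\E)_\zeta.\]
An admissible flag is maximal, and for it $\rho^f_\xi(b)=\tr\cl b$. We establish four properties of $\rho$.

\emph{Transitivity.} Suppose that $\xi$ is maximal for $g$ and that $\zeta$ is maximal for a further proper morphism $h$. Then $\A(g^{-1}\zeta,-)$ is a subcomplex of $\A((hg)^{-1}h(\zeta),-)$. Since $\theta$ and the trace are both transitive, $\rho^{hg}_\xi=\rho^h_\zeta\circ\rho^g_\xi$.

\emph{Locality.} Suppose that the last point of $\xi$ is closed in its fibre. Then maximality and $\rho^g_\xi$ depend only on an open set $U\supseteq\xi$. Indeed, two proper $P$-schemes containing $U$ are dominated by the closure of $U$ in their product. Each projection is an isomorphism over $U$, so its map $\rho_\xi$ is the identity, and transitivity applies.

\emph{Relative dimension zero.} In the situation of lemma \ref{l:finite}, let $\E$ be a coherent sheaf. The flag $(x_0)$ and the flags in $\Xi$ are maximal. By locality and Zariski's main theorem, $\rho_{(x_0)}$ may be computed for a finite morphism, and so it is evaluation at $1$. Now append the points $z_1,\dots,z_m$ to $(z_0)$ one at a time. Compatibility with the connecting homomorphisms, as in (\ref{e:face}) with $q=0$, gives
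\[\sum_{\xi\in\Xi}\rho_\xi(b)=\rho_{(x_0)}(b)\qquad\text{for }b\in H^0(g^!\E)_{(x_0)}.\]
By lemma \ref{l:finite}, $\sum_\xi\rho_\xi$ is thus the $\OO_\zeta$-linear extension of evaluation at $1$.

\emph{The projective line.} Let $\zeta=(\bar y_0,\zeta')$ be the standard flag of type $k$ on $h:\PP^1_Y\to Y$. We claim that $\rho_\zeta=\res_\zeta$. Both maps are $\OO_\eta$-linear and $\G_\eta$ is $\p_{y_0}$-adically separated. So it suffices to compare them on a subset generating a $\p_{y_0}$-adically dense submodule.

If $k=0$, take $b\in\omega_P(jD)_{\zeta'}$ with $j\ge1$, and let $\bar b$ be its image in $(h_*(\omega_P(jD)/\omega_P))_\eta$. The only flag over $\eta$ properly containing $\zeta'$ is $\zeta$. Hence $b$, viewed in $\omega_{P,\zeta}$, has class $\delta(\bar b)$, where $\delta$ is the connecting homomorphism. Now $\tr\delta$ sends $\gamma\,dt/t$ to $\gamma$. It kills $\gamma\,t^{-i}dt$ for $2\le i\le j$, since this form extends to a section of $h_*\omega_P(jD)$. So $\rho_\zeta(b)=\res_\zeta(b)$.

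If $k>0$, then $\zeta'$ is standard of type $k-1$ over $(y_1,\dots,y_n)$. By (\ref{e:dim}), $\bar y_0$ is the only point over $y_0$ which specializes to $\bar y_1$. So (\ref{e:face}) gives $\rho_\zeta=-\rho_{\zeta'}$ on $\omega_{P,\zeta'}$, and the claim follows by induction on $k$.

Finally, let $\xi$ be admissible, and let $g:Z\to P$ be defined by a choice of parameters. By transitivity, the last property gives $\rho^h_\zeta=\res_\zeta$ for $P=(\PP^1_Y)^d$. The first three properties then give
\[\rho^f_\xi=\rho^{hg}_\xi=\rho^h_\zeta\circ\rho^g_\xi=\res_\zeta\circ\Tr_{\xi/\zeta}.\]
The other assertions of the theorem have already been proved for $\rho$.
\end{proof}

\section{Reciprocity laws}\label{s:reciprocity}
Sums of residues can be infinite, so we need a notion of convergence in $\HH_\eta$, for a sheaf $\HH$ on $Y$ and a flag $\eta=(y_0,\eta')$ of length $n$. We define it by induction on $n$. A family $(c_j)$ \emph{has sum} $c$ if there is a coherent $\HH'\subseteq\HH$ with $c,c_j\in\HH'_\eta$ such that, for every $s$, the images of the $c_j$ in $[\HH'_{y_0}/\m_{y_0}^s\HH'_{y_0}]_{\eta'}$ have as sum the image of $c$. For $n=0$ the last condition means that almost all the images in $\HH'_{y_0}/\m_{y_0}^s\HH'_{y_0}$ vanish, and that the rest add up to the image of $c$.

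By induction, sums are unique and additive. They are preserved by morphisms of sheaves, by the map $\HH_{\eta'}\to\HH_\eta$, and by multiplication by elements of $\OO_{Y,y_0}$. In a local field $K_s$ this is ordinary convergence. The goal of this section is the following.

\begin{theorem}\label{t:reciprocity}
Let $\eta=(y_0,\dots,y_n)$ be a saturated flag on $Y$, let $\xi'$ be a flag of length $n+d-1$ on $X$, and let $b\in\omega_{\xi'}$. Summing over the admissible flags $\xi\supset\xi'$ which lie over $\eta$, we have in $\G_\eta$
\[\sum_\xi\Res_\xi(b)=\begin{cases}0&\text{if }f(\xi')=\eta,\\ \Res_{\xi'}(b)&\text{if }f(\xi')=(y_0,\dots,y_{n-1}),\\ (-1)^d\Res_{\xi'}(b)&\text{if }f(\xi')=(y_1,\dots,y_n).\end{cases}\]
\end{theorem}

On an arithmetic surface, the first case contains both the law around a point \cite{M10} and the law along a vertical curve \cite[\S3]{M12}. The main issue is convergence. We handle it by removing the first point of the flag, in the manner of the finiteness lemma of \cite[\S1]{Y03}.

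\begin{proposition}\label{p:convergence}
Let $\eta$ be saturated of length $n$, and let $\F$ be a sheaf on $X$ such that $e(x)\le q$ for all $x\in\Supp\F\cap X_{y_0}$. Then every $a\in\A^{n+q}(f^{-1}\eta,\F)$ is a cocycle, and $\cl a=\sum_\xi\cl{a_\xi}$ in $(R^qf_*\F)_\eta$.
\end{proposition}
\begin{proof}
Flags over $\eta$ which begin in $\Supp\F$ have length at most $n+q$, so $a$ is a cocycle. We use induction on $n+q$, and may assume that $Y$ is affine and $\F$ is coherent. Put $\HH=R^qf_*\F$. It suffices to prove the equality modulo each power of $\p_{y_0}$. By the theorem on formal functions, $\HH\to\HH/\p_{y_0}^s\HH$ factors through $R^qf_*(\F/\p_{y_0}^{s'}\F)$ for large $s'$. So we may assume that $\F$ is supported over $\Cl{y_0}$.

The first point $x_0$ of a contributing flag has $e(x_0)=q$, so it is one of the finitely many generic points of $\Supp\F$. We may assume that $a$ is supported on flags with a fixed first point $x_0$. If $n=q=0$ there is only one flag, and we are done.

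Otherwise put $\M=[\F_{x_0}]$. By the Artin--Rees lemma, $\F$ has a coherent subsheaf $\N$ with the same stalk at $x_0$ which embeds in $\M$. The sheaves $\N$, $\F$ and $\M$ have the same adeles on flags beginning with $x_0$, so we may replace $\F$ by $\N$. By lemma \ref{l:cone}, $a$ comes from an element $b\in\A(S,\M)$, where $S$ is a set of flags of length $n+q-1$ in $\Cl{x_0}\setminus\{x_0\}$. Splitting $S$, we may assume that their first points all lie over $y_0$, or all lie over $y_1$. In either case, the only way to enlarge such a flag within $\Cl{x_0}$ to a flag over $\eta$ is to add $x_0$. Hence $a=(\partial b)|_{f^{-1}\eta}$, and likewise for each component.

In the first case, let $\bar b$ be the image of $b$ in $\A(S,\M/\N)$, and let $\delta:R^{q-1}f_*(\M/\N)\to R^qf_*\N$ be the connecting homomorphism. Then $\cl a=\delta\cl{\bar b}$, and likewise for each component. The inductive hypothesis applies to $\M/\N$ and $q-1$.

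In the second case, choose a function $u$ on $Y$ vanishing at $y_1$ but not at $y_0$. The first point $x_1$ of any flag in $S$ has $e(x_1)=q$, so $w(x_0,x_1)=1$ by (\ref{e:dim}). Hence $\M_{x_1}=\N_{x_1}[1/u]$, and so $\A(S,\M)=\A(S,\N)[1/u]$. As $u$ is a unit at $y_0$, we may assume that $b\in\A(S,\N)$. The inductive hypothesis applies to $\N$ and $(y_1,\dots,y_n)$, by (\ref{e:dim}). We conclude by (\ref{e:face}).
\end{proof}

Combining this with theorem \ref{t:local}, we obtain:

\begin{corollary}\label{c:sum}
If $\eta$ is saturated of length $n$ and $a\in\A^{n+d}(f^{-1}\eta,\omega)$, then $\sum_\xi\Res_\xi(a_\xi)$ converges in $\G_\eta$ to $\tr\cl a$.\qed
\end{corollary}

\begin{proof}[Proof of theorem \ref{t:reciprocity}]
Apply corollary \ref{c:sum} to $a=(\partial b)|_{f^{-1}\eta}$. Its component at $\xi$ is $(-1)^ib$, where $i$ is the position of the new point. In the second and third cases $i$ is $n+d$ and $0$ respectively, and the result follows from (\ref{e:face}).

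In the first case $\cl a=0$, so it suffices to see that $i$ is independent of $\xi$. Consider the following non-negative integers attached to $\xi'$: the value of $d-e$ at its first point, the value of $e$ at its last point, and the fall of $e$ at each step, reduced by one if the step is inside a fibre. They add up to $1$, whereas for an admissible flag they all vanish. So the new point must be inserted at the place of the unique non-zero term.
\end{proof}

\section{Trace map via residues on higher adeles}\label{s:trace}
We can now prove the trace formula. It determines the trace completely, because $\G$ embeds in the product of its completed stalks.

\begin{theorem}\label{t:trace}
Let $V\subseteq Y$ be open, and let $\alpha\in H^d(f^{-1}V,\omega)$ be represented by an adelic cocycle $a$. Then for every $y\in V$,
\[\tr(\alpha)=\sum_\xi\Res_\xi(a_\xi)\quad\text{in }\widehat\G_y,\]
where $\xi$ runs over the flags of length $d$ in the fibre $X_y$.
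\end{theorem}
\begin{proof}
The map $\theta$ is compatible with projection from the set of all flags in $V$ to the single flag $(y)$. So the image of $\alpha$ in $(R^df_*\omega)_{(y)}$ is $\cl{a|_{f^{-1}(y)}}$. Now apply corollary \ref{c:sum}.
\end{proof}

\subsection{The saturated adelic complex}
The \emph{weight} of a flag $(y_0,\dots,y_m)$ is $w(y_0,y_m)$, which is at least $m$. We call the flag \emph{tight} if equality holds. Tight flags are saturated, and the converse holds if $Y$ is catenary. Adding a point to a flag preserves its weight if the end points are unchanged, and raises it otherwise. So the set $W_n$ of flags of weight $n$ is convex. Let $T_n\subseteq W_n$ be the set of tight flags of length $n$.

\begin{definition}
The \emph{saturated adelic complex} $\Ab_Y(\G)$ is the quotient of $\A_Y(\G)$ by the subcomplex generated by the adeles which vanish on all tight flags.
\end{definition}

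Explicitly, its sections of degree $n$ are
\[H^n\big(\A(W_n,\G)\big)=\A(T_n,\G)\big/\partial\A^{n-1}(W_n,\G),\]
and its differentials are the connecting homomorphisms for the convex sets $W_{n-1}\cup W_n$. The complex $\A(W_n,\G)$ splits along any finite partition of $Y$ according to the last point of the flag. So these groups, formed for each open subset, are flasque sheaves. We have $\Ab^0_Y=\A^0_Y$ always, and $\Ab_Y=\A_Y$ if $\dim Y\le1$. For an integral surface of finite type over a field, in Parshin's notation, the complex is
\[\A_0\oplus\A_1\oplus\A_2\longrightarrow\A_{01}\oplus\A_{12}\longrightarrow\A_{012}/\A_{02}.\]

\begin{proposition}\label{p:resolution}
If $Y$ is excellent of finite dimension, then $\Ab_Y(\G)$ is a resolution of $\G$.
\end{proposition}
\begin{proof}
Filter the kernel of $\A_Y(\G)\to\Ab_Y(\G)$ by weight. This shows that it suffices to prove $H^j(\A(W_n,\G))=0$ for $j<n$, over every open subset. Splitting by the last point, we may assume that $Y$ is affine. By (\ref{e:def}) the complex is a product, over the first point $y$, of limits of surjective towers. The terms of the towers are exact functors of the finite length modules $\G_y/\m_y^s\G_y$. By d\'evissage we are reduced to the following claim. Let $A$ be an excellent domain of finite dimension, with fraction field $K$, and let $I$ be the complex of adeles of $A$ on the flags from the generic point to a prime of height $n$. Then $H^j(I)=0$ for $j<n$.

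For an $A$-module $M$, let $E(M)$ be its complex of adeles on all flags ending at a prime of height $n$. Then $I\subseteq E(A)$ is a complex of $K$-vector spaces. By (\ref{e:def}), the terms of $E(A)/I$ are products of limits of surjective towers of modules, each of which is killed by a non-zero element of $A$. So $\RHom_A(K,E(A)/I)=0$, a standard vanishing for complete modules (compare \cite{NY}). Therefore
\[I\cong\RHom_A(K,E(A)).\]

Let $A\to C^\bullet$ be the Cousin complex. Each $C^p$ is a direct sum of $\q$-power torsion $A_\q$-modules, over the primes $\q$ of height $p$. By lemma \ref{l:cone}, $E(C^p)$ is acyclic for $p\ne n$, and it is concentrated in degree zero for $p=n$. So $E(C^\bullet)$ has cohomology only in degree $n$.

T.~Kawasaki \cite[Thm.~1.1]{Ka} proved that the augmented Cousin complex of an excellent domain has finitely generated cohomology modules. They vanish at the generic point, so one non-zero $c\in A$ kills them all. It follows, as for local cohomology in \cite{DJ}, that a power of $c$ kills $H^j(E(A))$ for $j<n$. These modules are then annihilated by the functor $\RHom_A(K,-)$. Since $E(A)$ vanishes above degree $n$, we get $I\cong\RHom_A(K,H^n(E(A)))[-n]$, which has no cohomology below degree $n$.
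\end{proof}

\subsection{The morphism of complexes}
By (\ref{e:dim}), a flag over $W_n$ has length at most $n+d$. Such a flag of length $n+d$ is admissible if it lies over $T_n$, and we call it \emph{exceptional} otherwise. There are no exceptional flags for $n\le1$.

\begin{theorem}\label{t:complex}
There is a unique morphism of complexes of $\OO_Y$-modules
\[\Res:f_*\A_X(\omega)[d]\longrightarrow\Ab_Y(\G)\]
with the following property: if an adele $a$ of degree $n+d$ vanishes on the exceptional flags, then $\Res(a)$ is the class of
\[\Big(\sum_{\xi\text{ over }\eta}\Res_\xi(a_\xi)\Big)_{\eta\in T_n}\in\A(T_n,\G).\]
Every adele of degree $n+d$ differs from such an $a$ by a coboundary. In the derived category, $\Res$ is the composition of Grothendieck's trace $Rf_*\omega[d]\to\G$ with $\G\to\Ab_Y(\G)$.
\end{theorem}
\begin{proof}
Put $\HH=R^df_*\omega$. For convex $\Sigma$, theorem \ref{t:leray} and the truncation $Rf_*\omega[d]\to\HH$ give a morphism in the derived category
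\[\tau_\Sigma:\A(f^{-1}\Sigma,\omega)[d]\longrightarrow\A(\Sigma,\HH).\]
The restriction to $f^{-1}W_n$ of an adele $a$ of degree $n+d$ is a cocycle, being of top degree. Apply $H^n(\tau_{W_n})$ to its class and then apply $\tr:\HH\to\G$. This defines $\Res(a)$, compatibly with restriction to open subsets of $Y$.

Let $b$ have degree $n-1+d$. It is supported over flags of weight at least $n-1$. Its part over weights at least $n$ contributes only a coboundary to $(\partial b)|_{f^{-1}W_n}$. Its part over $W_{n-1}$ contributes the connecting homomorphism for $\Sigma=W_{n-1}\cup W_n$. Since $\tau_\Sigma$ respects connecting homomorphisms, $\Res$ is a morphism of complexes.

If $a$ vanishes on the exceptional flags, then $a|_{f^{-1}W_n}$ lies in the subcomplex $\A(f^{-1}T_n,\omega)$. So $\Res(a)$ is the class of $\tr\cl{a|_{f^{-1}T_n}}\in\A(T_n,\G)$. The components of this adele are the stated sums, by corollary \ref{c:sum}.

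Next, the flags in $W_n\setminus T_n$ have length less than $n$, and $Rf_*\omega$ has no cohomology above degree $d$. So theorem \ref{t:leray} gives
\[H^{n+d}\big(\A(f^{-1}(W_n\setminus T_n),\omega)\big)=0.\]
Given any $a$, there is thus an adele $b$ supported over $W_n\setminus T_n$ such that $a-\partial b$ vanishes on the exceptional flags. This also proves uniqueness. Indeed, $b$ vanishes over $W_{n-1}$, so any morphism with the stated property kills $b$, and hence takes the same value on $a$ as on $a-\partial b$.

Finally, a morphism in the derived category from a complex with cohomology in degrees $\le0$ to one with cohomology in degrees $\ge0$ is determined by its effect on $H^0$. As $\Ab^0_Y=\A^0_Y$, the last assertion follows from theorem \ref{t:trace}.
\end{proof}

\begin{corollary}
Suppose that $\dim Y\le1$, or that $Y$ is excellent of finite dimension. Then for every $n$ the trace $H^{n+d}(X,\omega)\to H^n(Y,\G)$ is given by the sums of residues in theorem \ref{t:complex}.\qed
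\end{corollary}

\section{The obstruction on the full adelic complex}\label{s:obstruction}
A morphism of complexes of $\OO_Y$-modules $R:f_*\A_X(\omega)[d]\to\A_Y(\G)$ is \emph{fibred} if, for every flag $\eta$, one has $R(a)_\eta=0$ whenever $a$ vanishes on $f^{-1}\eta$. No continuity is required.

\begin{theorem}\label{t:obstruction}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a fibred morphism which induces $\tr:R^df_*\omega\to\G$ on $H^0$.
\item[(ii)] Either $d=0$, or $\dim\Cl y\le1$ for every associated point $y$ of $\G$ with $\dim X_y=d$.
\end{enumerate}
\end{theorem}

The obstruction comes from the case missing from theorem \ref{t:reciprocity}, in which $f(\xi')$ omits an interior point of $\eta$.

\begin{example}
Let $Y=\Spec k[[u,v]]$, with generic point $y_0$ and closed point $y_2$, and let $X=\PP^1_Y$. Let $\xi'$ consist of the generic point, the divisor $ut=v$, and the point $u=v=t=0$. Take $b=u\,dt/(ut-v)\in\omega_{\xi'}$. If sums of residues extended to a fibred morphism, then the sums
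\[r(y_1)=\sum_{\xi\supset\xi',\ f(\xi)=(y_0,y_1,y_2)}\Res_\xi(b)\]
would all be images of one element of $\OO_{(y_0,y_2)}=\operatorname{Frac}k[[u,v]]$. But $r(y_1)=1$ for the curve $v=0$, while for the curve $u=0$ the sum is empty.
\end{example}

We first show that no other choice of local maps is possible.

\begin{lemma}\label{l:unique}
If $R$ is as in (i) and $\eta$ is saturated, then $R(a)_\eta=\sum_{\xi\text{ over }\eta}\Res_\xi(a_\xi)$.
\end{lemma}
\begin{proof}
Let $\eta$ have length $n$, and put $\HH=R^df_*\omega$. An adele of degree $n+d-1$ supported over $\eta$ is killed by $R$, and hence so is its coboundary. By theorem \ref{t:leray}, it follows that $R(a)_\eta=\phi_\eta\cl{a|_{f^{-1}\eta}}$ for an $\OO_{Y,y_n}$-linear map $\phi_\eta:\HH_\eta\to\G_\eta$. This map is automatically $\OO_{Y,y_0}$-linear. By corollary \ref{c:sum} we must show that $\phi_\eta=\tr$.

If $n=0$, the two maps agree on $\HH_{y_0}$ by hypothesis. If $\eta=(y_0,\eta')$, they agree on $\HH_{\eta'}$ by induction, by (\ref{e:face}), and because $R$ commutes with the differentials. In both cases they agree on a $\p_{y_0}$-adically dense submodule, and $\G_\eta$ is $\p_{y_0}$-adically separated.
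\end{proof}

For the next two lemmas, fix points $y_0>y_2$ with $w(y_0,y_2)=2$. Let $A$ be the local ring of $\Cl{y_0}$ at $y_2$, let $K$ be its fraction field, and let $u,v$ be a system of parameters of $A$, lifted to $\OO_{Y,y_2}$. The points $y_1$ between $y_0$ and $y_2$ are the height one primes of $A$.

\begin{lemma}\label{l:domain}
Let $c\in[K]_{(y_0,y_2)}=K\otimes_A\widehat A$. If $c$ vanishes in $[K]_{(y_0,y_1,y_2)}$ for all $y_1$ containing $u$, then it does so for all $y_1$.
\end{lemma}
\begin{proof}
We may assume that $c\in\widehat A$. The ring $A_{(y_1,y_2)}$ is the product of the completed local rings of $\widehat A$ at the primes over $y_1$. Being flat over $A$, it embeds in $[K]_{(y_0,y_1,y_2)}$. So $c$ vanishes at $y_1$ if and only if $\Supp(c\widehat A)$ contains no prime over $y_1$.

Suppose that the support contains a prime over some $y_1$. Its minimal primes are associated primes of $\widehat A$, so they lie over $0$. Hence it contains a prime $\mathfrak P$ with $\dim\widehat A/\mathfrak P=2$. A minimal prime over $\mathfrak P+u\widehat A$ belongs to the support and is not maximal. It therefore lies over a height one prime of $A$ containing $u$, contrary to the hypothesis.
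\end{proof}

\begin{lemma}\label{l:flag}
Suppose that $\dim X_{y_0}=d\ge1$, and let $y_1$ be a height one prime of $A$ containing $v$. Then there is a flag $(x_0,\dots,x_d,z,x)$ such that $x_0,\dots,x_d\in X_{y_0}$, $f(z)=y_1$, $f(x)=y_2$, and $u$ divides $v$ in the local ring of $\Cl{x_d}$ at $x$.
\end{lemma}
\begin{proof}
Choose $x_0\in X_{y_0}$ with $e(x_0)=d$. By properness and the lower bound for the dimensions of fibres \cite[IV.13.1.1]{EGA}, there are points $x_0>x'>x''$ with $x'$ over $y_1$, $x''$ over $y_2$, and $e(x')=e(x'')=d$. Let $x$ be a closed point of $X_{y_2}$ in $\Cl{x''}$. Choose $s_1,\dots,s_d\in\m_x$ generating an ideal of definition of $\OO_{X_{y_2},x}$. They define a $Y$-morphism $s$ to affine $d$-space which is quasi-finite on a neighbourhood of $x$. All points below lie in this neighbourhood.

We have $w(x',x)\ge d+1$. By Krull's theorem there is thus a point $z\in\Cl{x'}$ with $z>x$ at which all the $s_i$ vanish. By quasi-finiteness, $f(z)=y_1$ and $e(z)=0$. Hence $w(x_0,z)\ge d+1$. The $d$ functions
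\[s_1,\ \dots,\ s_{d-1},\ us_d-v\]
vanish at $z$, so they vanish at some point $x_d\in\Cl{x_0}$ with $x_d>z$. If $f(x_d)=y_1$, then $s(x_d)=s(z)$ because $u\notin y_1$, and this contradicts quasi-finiteness. So $f(x_d)=y_0$. Since $s(x_d)$ is a $K$-rational point, $x_d$ is closed in $X_{y_0}$. It remains to join $x_0$ to $x_d$ by a flag of length $d$ in $X_{y_0}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:obstruction}]
Assume (ii). If $d=0$, then $f$ is injective on every flag. By theorem \ref{t:leray}, $f^*:\A_Y(f_*\omega)\to f_*\A_X(\omega)$ is then an isomorphism of complexes, and $\tr\circ(f^*)^{-1}$ is fibred.

If $d\ge1$, let $\mathcal I\subseteq\G$ be the image of the trace. An associated point $y$ of $\mathcal I$ is associated to $\G$, and has $\dim X_y=d$ because $(R^df_*\omega)_y\ne0$. So $\Supp\mathcal I$ has dimension at most one, and $\Ab_Y(\mathcal I)=\A_Y(\mathcal I)$. The construction in theorem \ref{t:complex} gives a morphism to this subcomplex of $\A_Y(\G)$. It is fibred, because it is zero in degrees $n\ge2$ and there are no exceptional flags for $n\le1$.

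Now suppose that $R$ is as in (i) and that (ii) fails. Then $d\ge1$, and $\G$ has an associated point $y'$ with $\dim X_{y'}=d$ and $\dim\Cl{y'}\ge2$. Put $y_0=y'$ and choose $y_2$ with $w(y_0,y_2)=2$. Take $A$, $K$, $u$, $v$ as above, and take $y_1$ and a flag as in lemma \ref{l:flag}. Put $\xi'=(x_0,\dots,x_d,x)$.

Let $b\in\widehat\omega_{x_0}$ be killed by $\m_{x_0}$, and view it as an adele supported on $\xi'$. Then $R(b)$ is supported on $(y_0,y_2)$, and its value $c$ there is killed by $\p_{y_0}$. So $c\in V\otimes_K[K]_{(y_0,y_2)}$, where the finite-dimensional $K$-vector space $V$ is the socle of $\G_{y_0}$. Let $y$ be any height one prime of $A$. Take the $(y_0,y,y_2)$-component of the identity $R(\partial b)=(-1)^d\partial R(b)$. By lemma \ref{l:unique},
\begin{equation}\label{e:obstruction}
c=\sum_{z'}\Res_{(x_0,\dots,x_d,z',x)}(b)\quad\text{in }\G_{(y_0,y,y_2)},
\end{equation}
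where $z'$ runs over the finitely many points of $X_y$ between $x_d$ and $x$.

Suppose that $u\in y$. At any such $z'$ the function $u$ would vanish, hence also $v$, which is impossible since $u,v$ is a system of parameters. So the sum is empty. By lemma \ref{l:domain}, the right side of (\ref{e:obstruction}) therefore vanishes for every $y$. We finish by choosing $b$ so that it does not vanish for $y=y_1$.

Put $\eta=(y_0,y_1,y_2)$. The flags in the sum form a non-empty finite set $\Xi'$ of admissible flags of type $(0,\dots,0)$. They admit common parameters $t_1,\dots,t_d$, which map them all to the standard flag $\zeta=(z_0,\dots)$. Let $\epsilon\in\widehat\OO_{X,x_0}\otimes\OO_\zeta$ be the idempotent which cuts out $\prod_{\xi\in\Xi'}\OO_\xi$ in lemma \ref{l:finite}. Its image in $k(x_0)\otimes_{k(z_0)}\OO_\zeta/\p_{y_0}\OO_\zeta$ is non-zero. So there is a $k(z_0)$-linear form $b:k(x_0)\to k(z_0)$ with $(b\otimes1)(\epsilon)\ne0$.

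As $y_0$ is an associated point, we may fix an embedding $K\subseteq\G_{y_0}$. It induces $k(z_0)\subseteq\widehat\omega_{P,z_0}$. By (\ref{e:hom}), $b$ is then an element of $\widehat\omega_{x_0}$ killed by $\m_{x_0}$, and
\[\sum_{\xi\in\Xi'}\Tr_{\xi/\zeta}(b)=(b\otimes1)(\epsilon).\]
By (\ref{e:laurent}) this is a non-zero iterated Laurent series with coefficients in $\OO_\eta/\p_{y_0}\OO_\eta\subseteq\G_\eta$. After multiplying $b$ by a suitable monomial in the $t_i^{\pm1}$, its coefficient of $t_1^{-1}\cdots t_d^{-1}$ is non-zero. That coefficient is the right side of (\ref{e:obstruction}), a contradiction.
\end{proof}

\begin{remark}
Allowing repeated points in flags does not remove the obstruction. The complex $\A_X$ is both a subcomplex and a quotient of the complex with repetitions, so a fibred morphism of the larger complexes would induce one as in theorem \ref{t:obstruction}(i).
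\end{remark}

\end{document}
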